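\documentclass[aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Singlet States of $N$ Atoms in Optimal Time with Rydberg Blockade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time needed to prepare the $N$-atom $N$-level singlet state in one Rydberg blockade volume is determined up to a constant factor. For any fixed fidelity $0<F<1$ it is $\Theta(N\log N)/\Omega$, where $\Omega$ bounds the collective Rabi frequency. The lower bound allows arbitrary pulses, auxiliary atoms, measurements and single-atom dissipation. It is attained by resonant pulses with auxiliary $\Lambda$-type atoms, and within logarithmic factors without them. A simple sequence of $N^2+N-2$ pulses is also given, which prepares the singlet exactly from a product state, even at finite blockade strength.
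\end{abstract}

\maketitle

\section{Introduction}

Particles with many levels can be entangled in ways that qubits cannot. A prominent example is the singlet state of $N$ particles with $N$ levels,
\begin{equation}\label{singlet}
\ket{S_N}=\frac{1}{\sqrt{N!}}\sum_{\sigma}\operatorname{sgn}(\sigma)\,\ket{g_{\sigma(0)}g_{\sigma(1)}\cdots g_{\sigma(N-1)}},
\end{equation}
where $\sigma$ runs over the permutations of $0,\dots,N-1$. It changes only by a phase when the same unitary acts on every particle. This makes it useful for decoherence-free encoding, secret sharing and liar detection \cite{Cabello}.

Early proposals dealt with $N=3$ \cite{Jin}. Larger singlets are usually approached by the addition strategy, which attaches one particle at a time to a smaller singlet \cite{Yang09,Ye}. States of total spin zero can also be reached by repeated collective measurements \cite{Ilo}. On a quantum computer, particle-by-particle antisymmetrization takes $O(N^2\log N)$ gates \cite{Rule,Dios}, and the best sorting networks reduce this to $O(N\log^2N)$ \cite{Berry}. The related task of antisymmetrizing copies of an unknown state is studied in Ref.~\cite{Watts}.

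Rydberg blockade \cite{Jaksch,Lukin} suits the problem because one excited atom controls many others. Adiabatic addition was proposed for ladder-type atoms in Ref.~\cite{Yang16}. Yang, Lin and Liu \cite{YLL} then treated three $\Lambda$-type atoms. They converted an EPR pair and an excited atom into an approximate singlet, one of whose levels is the Rydberg level. Dissipative \cite{Shao} and accelerated \cite{Da,Ji} Rydberg schemes have also been proposed. To our knowledge, the way in which the shortest preparation time grows with $N$ has not been determined.

Here we determine it for atoms with $N$ ground levels and one Rydberg level. Starting from a product state, and storing the singlet entirely in ground levels, we show the following.
\begin{enumerate}
\item[(i)] $N^2+N-2$ pulses prepare $\ket{S_N}$ exactly, without auxiliary atoms.
\item[(ii)] $O(N\log^2N\,\log(N/\epsilon))$ pulses give fidelity $F\geqslant1-\epsilon$, without auxiliary atoms.
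\item[(iii)] $O(N\log(N/\epsilon))$ pulses give $F\geqslant1-\epsilon$, with $O(N\log(N/\epsilon))$ auxiliary $\Lambda$-type atoms.
\item[(iv)] Every scheme with fidelity $F$ and collective Rabi frequency at most $\Omega$ lasts at least $\ln(F\,N!)/(\sqrt{8\mathrm e}\,\Omega)$.
\end{enumerate}
Statements (ii)--(iv) assume perfect blockade, while (i) also holds at suitable finite interaction strengths. The three schemes use no measurement, and each pulse lasts at most $\pi/\Omega$. Thus (iii) and (iv) match.

Section II introduces the model and derives (i). Section III derives (ii) and (iii). The speed limit (iv) and the effect of imperfections are analyzed in Sec.~IV, and Sec.~V turns to experimental parameters and concludes.

\section{Generation of $N$-atom singlet states}

Each atom has ground levels $g_0,\dots,g_{N-1}$ and a Rydberg level $e$, and the atoms can be addressed separately. Write $n_k=\ket e_k\bra e$ and $G_k=1-n_k$. With resonant lasers and $\hbar=1$, the Hamiltonian is
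\begin{equation}\label{H}
H=\sum_{k<l}U_{kl}n_kn_l+\sum_kh_k,\qquad
h_k=\sum_j\Omega_{jk}(t)\ket e_k\bra{g_j}+\mathrm{H.c.}
\end{equation}
For perfect blockade at most one atom is excited, and $H$ is replaced by
\begin{equation}\label{V}
V=\sum_kh_k\prod_{l\neq k}G_l .
\end{equation}
We say that the \emph{collective Rabi frequency is at most} $\Omega$ if the state is always supported on eigenvectors of $V(t)$ with eigenvalues in $[-\Omega,\Omega]$. When $p$ atoms occupy the driven level, these eigenvalues are $\sqrt p$ times the single-atom coupling. The coupling to doubly excited states is enhanced in the same way, so this is the frequency that the blockade condition limits.

Our schemes use only square pulses on one transition. The pulse $P_j(B;\theta,\phi)$ illuminates the atoms of a set $B$ with $\Omega_{jk}=i\Omega\,\mathrm e^{i\phi}$ for a time $\theta/\Omega$. On an isolated atom it gives
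\begin{equation}\label{pulse}
\ket{g_j}\to\cos\theta\ket{g_j}+\mathrm e^{i\phi}\sin\theta\ket e,\qquad
\ket e\to\cos\theta\ket e-\mathrm e^{-i\phi}\sin\theta\ket{g_j}.
\end{equation}
If $p>1$ atoms take part, we divide the coupling by $\sqrt p$ and keep the area $\theta$. The collective Rabi frequency then stays at most $\Omega$ in all sequences below.

Suppose that the atoms $B=\{1,\dots,k\}$ are in the singlet $\ket\Sigma=\ket{S_k}$, and that a new atom $a$ is in $\ket{g_0}$. Let $\ket{\Sigma_j}$ be $\ket\Sigma$ with $g_j$ replaced by $e$. The singlet of all $k+1$ atoms on the levels $g_0,\dots,g_{k-1},e$ is
\begin{equation}\label{laplace}
\frac{1}{\sqrt{k+1}}\Big(\ket\Sigma\ket e-\sum_{j=0}^{k-1}\ket{\Sigma_j}\ket{g_j}\Big).
\end{equation}
We work with the full Hamiltonian (\ref{H}) and assume that $U_{la}=U$ for all $l\in B$, with
\begin{equation}\label{magic}
U=2\Omega\sqrt{4\nu^2-1},\qquad \beta\equiv\pi\big(\nu-\sqrt{\nu^2-1/4}\big),
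\end{equation}
for a positive integer $\nu$. This choice closes a detuned Rabi cycle, a device known from two-qubit gates \cite{Shi}. Perfect blockade corresponds to $\beta=0$. The shifts within $B$ are arbitrary.

We first excite the new atom with $P_0(a;\pi/2,0)$. Then, for $j=0,\dots,k-1$, we apply
\begin{equation}\label{pair}
P_j\Big(a;\ \arcsin\frac{1}{\sqrt{k+1-j}},\ -(k-j)\beta\Big)\quad\text{followed by}\quad P_j(B;\pi/2,0).
\end{equation}
We claim that the state before the pair with index $j$ is
\begin{equation}\label{induction}
\mathrm e^{ij\beta}\sqrt{\frac{k+1-j}{k+1}}\,\ket\Sigma\ket e-\frac{\mathrm e^{ik\beta}}{\sqrt{k+1}}\sum_{j'<j}\ket{\Sigma_{j'}}\ket{g_{j'}}.
\end{equation}
This is true for $j=0$. The first pulse of the pair acts only on the first term, and splits off $-\mathrm e^{ik\beta}\ket\Sigma\ket{g_j}/\sqrt{k+1}$. The second pulse meets three kinds of terms.

In $\ket\Sigma\ket{g_j}$ exactly one atom of $B$ is driven and nothing blocks it, so this term becomes $\ket{\Sigma_j}\ket{g_j}$.

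In $\ket{\Sigma_{j'}}\ket{g_{j'}}$ both $g_j$ and $e$ are occupied in $B$. The uniform drive preserves antisymmetry and would put two atoms in one level, so it annihilates this term. The interaction energy is zero as well, and the term does not evolve.

The term $\ket\Sigma\ket e$ is coupled with strength $\Omega$ only to $\ket{\Sigma_j}\ket e$, which has energy $U$. The eigenvalues of this two-level system are $U/2\pm2\nu\Omega$. After the time $\pi/(2\Omega)$ the term therefore returns with the phase $\mathrm e^{i\beta}$.

This proves Eq.~(\ref{induction}) for $j+1$. After $k$ pairs we have the state (\ref{laplace}), up to a global phase. Exactly one atom is excited and $g_k$ is empty, so $P_k(B\cup\{a\};\pi/2,\pi)$ produces $\ket{S_{k+1}}$. Starting with all atoms in $\ket{g_0}$, we obtain $\ket{S_N}$ exactly after
\begin{equation}
\sum_{k=1}^{N-1}(2k+2)=N^2+N-2
\end{equation}
pulses, which is statement (i).

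No shaping of the pulses can bring the addition strategy close to linear time. Under Eq.~(\ref{V}), the vector $G_a\ket\psi$ obeys
\begin{equation}
i\,\partial_tG_a\ket\psi=V_BG_a\ket\psi+h_an_a\ket\psi,
\end{equation}
where $V_B$ acts on $B$ alone. The last term is a product vector between $a$ and $B$, of norm at most $\|h_a\|$. The sum of the Schmidt coefficients of $G_a\ket\psi$ thus grows at a rate of at most $\|h_a\|$, and it must rise from at most $1$ to $\sqrt{k+1}$. For $\|h_a\|\leqslant\Omega$, successive exact additions need a total time of at least $\sum_{k<N}(\sqrt{k+1}-1)/\Omega\simeq\frac23N^{3/2}/\Omega$.

\section{Generation in nearly linear time}

In this section the blockade is perfect. When each level is occupied by exactly one atom, we regard the level $g_j$ as a memory \emph{cell} $j$. The number of the atom that occupies it is the \emph{key} stored in that cell. The point of this view is that a whole key can be moved by a few pulses.

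\subsection{Elementary operations}

An auxiliary $\Lambda$-type atom stores a bit in $g_0$ and $g_1$. It can be rotated arbitrarily through $e$ with a bounded number of pulses. If its level $g_0$ is transferred to $e$ before a pulse sequence on other atoms, and back afterwards, the sequence acts only when the bit is $1$ \cite{Jaksch}. This gives three operations, each made of $O(1)$ pulses.

\emph{Logic gate.} A controlled pulse of area $\pi$ on a second auxiliary atom is a controlled-$Z$ gate. Hence any gate on a bounded number of auxiliary bits is available \cite{Barenco}.

\emph{Probe.} For any set $C$ of atoms, $P_j(C;\pi,0)$ gives the factor $-1$ exactly when the key in cell $j$ belongs to $C$. When controlled by a bit and placed between two Hadamard gates on that bit, it adds the answer to the bit modulo 2.

\emph{Exchange.} Let $C$ be a set of atoms that contains the keys of cells $i$ and $j$. Apply in turn
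\begin{equation}\label{exchange}
P_i(C;\pi/2,0),\qquad P_j(C;\pi/\sqrt2,0),\qquad P_i(C;\pi/2,\pi).
\end{equation}
After the first pulse, the two atoms concerned are in the span of $\ket{eg_j}\pm\ket{g_je}$. The antisymmetric combination is dark for the second pulse. The symmetric one is coupled to $\ket{g_jg_j}$ with an enhancement $\sqrt2$, and acquires the factor $-1$. The sequence therefore exchanges the two keys and multiplies the state by $-1$. We call it a \emph{signed exchange}. It can be controlled by a bit, and a $Z$ gate on that bit removes the sign if desired.

\subsection{Merging singlets without auxiliary atoms}

Let two groups $A$ and $B$ be in singlets on disjoint sets of levels, with $s$ levels in total. For a string $x\in\{0,1\}^s$ of weight $|A|$, project the singlet of $A\cup B$ onto the configurations in which $A$ occupies the cells with $x_j=1$. Call the normalized result $\ket x$. By the Laplace expansion of a determinant, $\ket x$ is, up to a sign, a product of singlets of $A$ and $B$. The merged singlet is the uniform superposition of all $\ket x$.

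A probe with $C=A$ reads $x_j$. A signed exchange leaves the merged singlet invariant, so it swaps two bits of $\ket x$ without any sign. Merging thus amounts to turning a sorted string $1\cdots10\cdots0$ into a Dicke state. We do this by recursively distributing the weight, as in Ref.~\cite{BE}, but we keep only typical weights.

Consider a block of $r$ cells holding a sorted string of weight $w$. Its $r_1=\lceil r/2\rceil$ odd cells and $r_2=\lfloor r/2\rfloor$ even cells hold sorted strings too. Write $\ket{u,v}$ for sorted halves of weights $u$ and $v$. The ideal \emph{splitting} is
\begin{equation}\label{split}
\ket{\lceil w/2\rceil,\lfloor w/2\rfloor}\ \to\ \sum_u\left[\binom{r_1}{u}\binom{r_2}{w-u}\Big/\binom rw\right]^{1/2}\ket{u,w-u}.
\end{equation}
By induction on $r$, splitting the halves recursively yields the uniform superposition of weight $w$.

Any rotation between $\ket{u,v+1}$ and $\ket{u+1,v}$ that fixes all other pairs of sorted halves takes $O(1)$ pulses. Indeed, these two states are recognized from at most three cells in each half. We compute a bit $f$ marking both states and a bit $c$ marking the second, and erase all intermediate bits. An exchange controlled by $c$ maps the second string to the first. We rotate $c$ conditionally on $f$, repeat the exchange, and erase $f$ and $c$ by recomputing them.

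Put $\lambda=\ln(10N^2/\epsilon)$ and $\Delta=\sqrt{r\lambda}$. We implement Eq.~(\ref{split}) only for $\big|w-r|A|/s\big|\leqslant\Delta$, with its right side restricted to $|u-wr_1/r|\leqslant\Delta$ and normalized. For each $w$ this takes $O(\Delta)$ rotations, which pass amplitude outwards from $u=\lceil w/2\rceil$. A splitting thus takes $O(r\lambda)$ pulses.

In the ideal state $w$ is hypergeometrically distributed, and so is $u$ given $w$. Hoeffding's inequality for a sample of at most $r$ bits drawn without replacement \cite{Hoeffding} bounds each omitted probability by $2\mathrm e^{-2\Delta^2/r}=2\mathrm e^{-2\lambda}$. The omitted $w$ cause a norm error of at most $2\sqrt2\,\mathrm e^{-\lambda}$, and the omitted $u$ one of at most $2\mathrm e^{-\lambda}$.

We now put each atom in its own level and merge groups along a balanced binary tree. There are fewer than $N^2$ splittings, so the total norm error is below $5N^2\mathrm e^{-\lambda}=\epsilon/2$, and $F\geqslant1-\epsilon$. A merger takes $O(\lambda s\log s)$ pulses, and the whole tree takes $O(\lambda N\log^2N)$.

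Only a bounded number of auxiliary bits is used, and they are always returned to $g_0$. We let the last few of the $N$ atoms play this role. They are attached at the end by the method of Sec.~II, with $O(N)$ further pulses. This proves (ii).

\subsection{Reaching the optimal time}

The symmetric counterpart of Eq.~(\ref{singlet}), with all signs positive, is easily made by collective excitation \cite{Lukin,Brion}. Start with all $N$ atoms in $g_0$. For $j=1,\dots,N-1$, excite one of the $N-j+1$ atoms remaining in $g_0$ with a pulse of area $\pi/(2\sqrt{N-j+1})$, and transfer it to $g_j$. These uniform pulses preserve permutation symmetry and leave one atom in each level. They take the time $\pi(N-1)/\Omega$.

It remains to attach the signs, which can be done by sorting \cite{AL,Berry}. Consider a fixed program of probes, Boolean gates and controlled exchanges, in which each result is written to a fresh auxiliary bit. Run it with signed exchanges, and then run it backwards with unsigned ones. Every arrangement of keys and every auxiliary bit is restored, with a factor $-1$ for each exchange executed in the forward run. If the program sorts the arrangement, the product of these factors is its sign. A program that sorts all but a fraction $\delta$ of the arrangements therefore gives
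\begin{equation}\label{Fsort}
F\geqslant(1-2\delta)^2\qquad(\delta\leqslant1/2).
\end{equation}
We shall reach $\delta\leqslant\epsilon/4$ with $O(N\log(N/\epsilon))$ operations. An ordinary sorting network, reading the keys bit by bit, would cost an extra factor $\log N$. We avoid comparing keys and instead route each one to its known destination. For this we adapt the butterfly routing of Maggs and Sitaraman \cite{MS} and the delay-sequence method \cite{Ranade}, so that the routing takes place within the $N$ cells themselves.

\emph{Stages.} Set
\begin{equation}
R=2^{23},\qquad L=R\lceil\log_2N\rceil,\qquad q=RL+\lceil\log_2(4N/\epsilon)\rceil .
\end{equation}
At the start of a stage, the first $M\geqslant16q$ cells hold the $M$ smallest keys in uniformly random order. Let $W=2^d$ be the largest power of two with $4WL\leqslant M$, and put $m=WL$. Then $m>M/8\geqslant2q$. The stage moves the set $X$ of the $m$ largest of these keys to their final cells.

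We view these final cells as $W$ output rows of length $L$. A key of $X$ is labelled $(y,u)$ by its row $y\in\{0,1\}^d$ and its place $u\in\{0,\dots,L-1\}$. The first $m$ cells form $W$ input rows. Another $2Wd\leqslant2m$ cells will serve as edges.

We first move $X$ to the input rows. For this we use a sorting network with $O(M\log M)$ comparators \cite{AKS}, in which each comparator asks only whether its two keys belong to $X$. The order of $X$ in the input rows is then uniformly random. No probe in the stage distinguishes between keys outside $X$. Given the initial positions of all keys of $X$, the other keys therefore stay in uniformly random order, as the next stage requires.

\emph{Routing.} The butterfly has nodes $(\ell,z)$, with layer $\ell=0,\dots,d$ and $z\in\{0,1\}^d$. An edge leads from $(\ell-1,z)$ to $(\ell,z')$ if $z$ and $z'$ agree outside bit $\ell$, where bit $1$ is the least significant. The sources in layer $0$ own the input rows, and the sinks in layer $d$ own the output rows.

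A key $(y,u)$ always takes the edge with $z'_\ell=y_\ell$. Starting at source $x$, it passes $(\ell,z)$ exactly when $z$ agrees with $y$ in the first $\ell$ bits and with $x$ in the others. The possible sources of a node thus form an interval $I$ of $2^\ell$ integers. Its two incoming edges, called lower and upper, carry the keys from the two halves of $I$.

An edge is empty, holds a key of $X$, or holds a marker. Two auxiliary bits record which is the case. In the first and third cases its cell contains some key outside $X$, so keys are forwarded by exchanges. The nodes follow two rules.
\begin{itemize}
\item A source goes through $RL$ \emph{waves} $w=iR+r$, with $0\leqslant i<L$ and $0\leqslant r<R$. In wave $w$ it sends the key in place $i$ of its row if that key has $u\equiv r\pmod R$. In a separate move, it ends every wave by putting a marker on both outgoing edges.
\item Any other node forwards a key waiting on its lower edge. If that edge holds a marker, it forwards a key waiting on the upper edge. If both hold markers, it removes them and puts a marker on both outgoing edges.
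\end{itemize}
Each node makes at most one move per round. It moves whenever its rule applies and the outgoing edges it needs are empty, both judged at the start of the round. Sinks store keys and discard markers.

An inner node costs $O(1)$ operations per round. A source or sink costs $O(L)$, which covers a counter and a controlled cyclic shift of its row to present the next cell. A round therefore costs $O(m)$ operations. We run $5q$ rounds.

\emph{Probability of failure.} By induction on the layer, each node makes its moves wave by wave. Within a wave it handles the keys in increasing order of source and then makes its marker move. Give a key move the \emph{rank} $(w,x)$, and a marker move the rank $(w,\max I+\frac12)$, ordered lexicographically. A move occurs one round after the last of its prerequisites, or in the first round if it has none. The prerequisites are:
\begin{enumerate}
\item[(a)] the previous move of the same node;
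\item[(b)] the moves in the preceding layer that deliver the key and markers it needs;
\item[(c)] the moves in the next layer that remove the previous items from the outgoing edges it needs.
\end{enumerate}
A prerequisite of type (b) has no larger rank. One of type (a) or (c) has strictly smaller rank, and it is either a key move or a marker move of an earlier wave. In every case the pair (rank, layer) decreases, so there is no deadlock.

Suppose that the routing is unfinished after $5q$ rounds. Then some move would occur in round $5q+1$. Following last prerequisites from it gives a chain of $5q$ steps. Steps (b) lower the layer and steps (c) raise it, so the former outnumber the latter by at most $d\leqslant q$. At least $2q$ steps are therefore of type (a) or (c). At most $RL\leqslant q$ of these end on marker moves, because each such step lowers the wave. Hence the chain contains $q$ key moves with strictly decreasing ranks.

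We count the possibilities. There are at most $(d+1)2^d\leqslant4^q$ starting nodes and $5^{5q}$ walks. There are at most $2^{5q}$ choices of the $q$ steps, and $2^{q+RL}\leqslant4^q$ choices of their nonincreasing waves. A selected move in layer $\ell$ has $2^\ell$ possible sources.

Once its wave and source are fixed, such a move requires a specified input cell to hold one of $m/(R2^\ell)$ specified keys. Two different ranks that refer to the same cell impose different residues on $u$, which is impossible. For distinct cells, each requirement has probability at most $m/[R2^\ell(m-q)]\leqslant2/(R2^\ell)$, given the previous ones. The factors $2^\ell$ cancel, and the failure probability is at most
\begin{equation}
\big(16\times10^5\times2/R\big)^q\leqslant2^{-q}\leqslant\frac{\epsilon}{4N}.
\end{equation}

\emph{Total cost.} After successful routing each output row holds the right keys. We order it with one probe and one controlled exchange for each pair of a key and a cell in that row, at a total cost $O(WL^2)$. A stage thus takes $O(Mq)$ operations and leaves fewer than $7M/8$ keys. When $M<16q$, we order the remaining keys in the same direct way, at a cost $O(M^2)=O(Nq)$.

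The program has $O(Nq)$ operations and uses $O(Nq)$ auxiliary bits. There are fewer than $N$ stages, so $\delta\leqslant\epsilon/4$. Equation (\ref{Fsort}) now proves (iii).

\section{Speed limit and error analysis}

We next show that no scheme in one blockade volume has a better scaling. We allow any finite number of auxiliary atoms, any fully separable initial state with at most one excitation, and the evolution
\begin{equation}\label{master}
\dot\rho=-i[V(t),\rho]+\sum_k\mathcal L_k(t)\rho .
\end{equation}
All transitions of all atoms may be driven at once, provided that the collective Rabi frequency is at most $\Omega$. Each $\mathcal L_k$ is a single-atom Lindblad generator that does not excite the atom. It may describe decay, detunings and arbitrarily fast ground-state rotations. Single-atom measurements with feedback are also allowed.

We use the multipartite form of the greatest cross norm \cite{Rudolph},
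\begin{equation}
\|Y\|_\times=\inf\Big\{\sum_\alpha\prod_k\|Y_{\alpha k}\|_1:\ Y=\sum_\alpha\bigotimes_kY_{\alpha k}\Big\},
\end{equation}
where $\|\cdot\|_1$ is the trace norm. It equals $1$ for separable states. It does not increase when $Y$ is multiplied on either side by a tensor product of contractions. Since quantum channels contract the trace norm, it does not increase under single-atom channels or partial traces. For the same reason, its sum over the unnormalized outcomes of a single-atom measurement does not increase.

For unit vectors $v_1,\dots,v_N$, Hadamard's determinant inequality gives the known bound $|\langle S_N|v_1\cdots v_N\rangle|\leqslant1/\sqrt{N!}$ \cite{Hayashi}. We trace out the auxiliary atoms and expand each $Y_{\alpha k}$ in its singular vectors. This yields
\begin{equation}\label{Fcross}
F\leqslant\|\rho\|_\times/N!.
\end{equation}

It remains to bound the growth of $\|\rho\|_\times$ caused by $V$, independently of the number of atoms. Let $K=\sum_kh_k^2$ and $G=\prod_kG_k$. Each $h_k^2$ commutes with $h_k$ and $G_k$, so $K$ commutes with $V$ and $G$. Moreover $V=J+J^\dagger$ with $J=VG$, where $J^2=0$ and $J^\dagger J=KG$. It follows that $V^3=VK$, and hence $V\chi(K)=V\chi(V^2)$ for any function $\chi$. For $\eta>0$ we choose
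\begin{equation}\label{chi}
\chi(x)=\mathrm e^{\eta^2(\Omega^2-x-|x-\Omega^2|)}
=\mathrm e^{\eta^2(\Omega^2-x)}\int_{-\infty}^{\infty}\frac{\eta^2\,d\xi}{\pi(\xi^2+\eta^4)}\,\mathrm e^{i\xi(x-\Omega^2)} .
\end{equation}
This function equals $1$ for $x\leqslant\Omega^2$. By our assumption on the state, $V$ can be replaced by $V\chi(K)$ in Eq.~(\ref{master}).

Now $V$ is the coefficient of $\zeta$ in $\bigotimes_k(G_k+\zeta h_k)$. Combining this with Eq.~(\ref{chi}) gives
\begin{equation}\label{decomp}
V\chi(K)=\frac{\mathrm e^{\eta^2\Omega^2}}{\eta}\;
\mathbb E\Big[\mathrm e^{-i\varphi-i\xi\Omega^2}\bigotimes_k\big(G_k+\eta\,\mathrm e^{i\varphi}h_k\big)\,\mathrm e^{(i\xi-\eta^2)h_k^2}\Big],
\end{equation}
where $\varphi$ is a uniform angle and $\xi$ has the Cauchy density in Eq.~(\ref{chi}).

Every tensor factor is a contraction. To see this, write $h_k=\omega(\ket e\bra b+\ket b\bra e)$, with $\omega\geqslant0$ and a normalized ground state $\ket b$. The factor is the identity on ground states orthogonal to $\ket b$. On the span of $\ket b$ and $\ket e$, its norm is
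\begin{equation}
\tfrac12\Big(1+\sqrt{1+4\eta^2\omega^2}\Big)\mathrm e^{-\eta^2\omega^2}\leqslant(1+\eta^2\omega^2)\,\mathrm e^{-\eta^2\omega^2}\leqslant1 .
\end{equation}
For $\eta^2=1/(2\Omega^2)$ the prefactor in Eq.~(\ref{decomp}) is $\sqrt{2\mathrm e}\,\Omega$, so
$\|[V,\rho]\|_\times\leqslant\sqrt{8\mathrm e}\,\Omega\,\|\rho\|_\times$.

In a time $dt$ the norm therefore grows by at most a factor $1+\sqrt{8\mathrm e}\,\Omega\,dt+o(dt)$, since the $\mathcal L_k$ generate single-atom channels. With measurements, we apply this to each branch and sum over the branches. After a total time $T$, Eq.~(\ref{Fcross}) gives
\begin{equation}\label{limit}
F\leqslant\frac{\exp(\sqrt{8\mathrm e}\,\Omega T)}{N!},\qquad\text{that is,}\qquad
T\geqslant\frac{\ln(F\,N!)}{\sqrt{8\mathrm e}\,\Omega}.
\end{equation}
This is statement (iv). Together with (iii), it shows that for every fixed $0<F<1$
\begin{equation}\label{main}
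T_{\min}=\Theta\!\left(\frac{N\log N}{\Omega}\right).
\end{equation}
The same holds for $F=1-N^{-c}$ with any fixed $c>0$. The symmetric state takes only $\pi(N-1)/\Omega$, so the signs in Eq.~(\ref{singlet}) cost at least a factor of order $\log N$.

We now return to the exact scheme of Sec.~II and consider unequal shifts $U_{kl}\geqslant U_{\min}$. We use the pulses with $\beta=0$. Only the term $\ket\Sigma\ket e$ is affected, and only during the $N(N-1)/2$ pulses on $B$. Each of its configurations forms a separate two-level system with a detuning of at least $U_{\min}$. The light shift is at most $\Omega^2/U_{\min}$, and the sine of the mixing angle is at most $\Omega/U_{\min}$. One pulse thus adds a norm error of at most $(\pi/2+2)\Omega/U_{\min}$, and the total is below $2N^2\Omega/U_{\min}$.

Finally, let the Rydberg level decay at a total rate $\gamma$, with Eq.~(\ref{magic}) satisfied. Let $\ket\psi$ be the ideal state and $\hat n=\sum_kn_k$. Let $\ket{\tilde\psi}$ evolve under $H-i\gamma\hat n/2$. Then $\rho\geqslant\ket{\tilde\psi}\bra{\tilde\psi}$, and Duhamel's formula gives $\|\tilde\psi-\psi\|\leqslant\frac\gamma2\int_0^T\|\hat n\psi\|\,dt$. At most two atoms are excited, and the probability of two is at most $\Omega^2/(\Omega^2+U^2/4)=1/(4\nu^2)$. Therefore
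\begin{equation}\label{decay}
F\geqslant1-\gamma T\sqrt{1+\frac{3}{4\nu^2}} .
\end{equation}

\section{Feasibility and Conclusion}

For three atoms we can use the $^{87}$Rb parameters of Ref.~\cite{YLL}. We read its frequencies as angular frequencies, in line with its quoted duration. Thus $U=50\,\mu\mathrm s^{-1}$ and $\gamma=(160\,\mu\mathrm s)^{-1}+(200\,\mu\mathrm s)^{-1}$. An equilateral triangle perpendicular to the quantization axis provides equal shifts. With $\nu=2$, Eq.~(\ref{magic}) gives $\Omega\approx6.45\,\mu\mathrm s^{-1}$, which is below the peak coupling of that scheme.

The task of Ref.~\cite{YLL} is performed by the four pulses (\ref{pair}) with $k=2$. Their total area is $5\pi/4+\arcsin(1/\sqrt3)$, so they last $0.70\,\mu$s, and Eq.~(\ref{decay}) guarantees $F>0.991$. The adiabatic scheme takes about $10\,\mu$s and reaches about $0.90$. Our full sequence of ten pulses starts from a product state and ends in three ground levels. It has area $4\pi+\arcsin(1/\sqrt3)$, lasts $2.04\,\mu$s and gives $F>0.974$. These analytic bounds include finite blockade and Rydberg decay. They omit errors in the pulse areas, to which resonant pulses are more sensitive than adiabatic ones.

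In practice $N$ is limited by the available ground levels, and the sequence of Sec.~II is the one suited to experiments. The schemes of Sec.~III are asymptotic. In particular, the constants in the optimal scheme are very large and have not been optimized. The speed limit concerns a single blockade volume, and does not apply to gates run in parallel in separate volumes.

In summary, the shortest time in which a blockaded ensemble can produce the $N$-atom singlet is of order $N\log N/\Omega$, which is out of reach of successive exact additions. Without auxiliary atoms, the time at fixed fidelity lies between the orders $N\log N/\Omega$ and $N\log^3N/\Omega$. Whether auxiliary atoms are needed to close this gap remains open.

\begin{thebibliography}{99}
\bibitem{Cabello}A. Cabello, Phys. Rev. Lett. 89 (2002) 100402; J. Mod. Opt. 50 (2003) 1049.
\bibitem{Jin}G.S. Jin, S.S. Li, S.L. Feng, and H.Z. Zheng, Phys. Rev. A 71 (2005) 034307.
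\bibitem{Yang09}R.C. Yang, X. Lin, Z.P. Huang, and H.C. Li, Opt. Commun. 282 (2009) 1952.
\bibitem{Ye}L.X. Ye, X. Lin, R.C. Yang, and H.Y. Liu, arXiv:1607.07936.
\bibitem{Ilo}E.O. Ilo-Okeke et al., arXiv:2204.07538.
\bibitem{Rule}E. Rule, I.A. Chernyshev, I. Stetcu, J. Carlson, and R. Weiss, arXiv:2509.07279.
\bibitem{Dios}N.J. Dios-Bilbao et al., arXiv:2611.18091.
\bibitem{Berry}D.W. Berry et al., npj Quantum Inf. 4 (2018) 22.
\bibitem{Watts}A. Bene Watts, J. Bostanci, M.C. Caro, D. Grier, S. Liu, and G. Mahajan, arXiv:2610.06737.
\bibitem{Jaksch}D. Jaksch et al., Phys. Rev. Lett. 85 (2000) 2208.
\bibitem{Lukin}M.D. Lukin et al., Phys. Rev. Lett. 87 (2001) 037901.
\bibitem{Yang16}R.C. Yang, X. Lin, L.X. Ye, X. Chen, J. He, and H.Y. Liu, Quantum Inf. Process. 15 (2016) 731.
\bibitem{YLL}R.C. Yang, X. Lin, and H.Y. Liu, arXiv:1607.07935.
\bibitem{Shao}X.Q. Shao, J.B. You, T.Y. Zheng, C.H. Oh, and S. Zhang, arXiv:1402.3760.
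\bibitem{Da}X. Da and Z.C. Shi, Efficient generation of atomic singlet state with Rydberg blockade and Lie-transform-based pulse design, Ann. Phys. (Berlin) (2020).
\bibitem{Ji}Y.Q. Ji et al., Acta Phys. Sin. 70 (2021) 120301.
\bibitem{Shi}X.F. Shi, Phys. Rev. Applied 7 (2017) 064017.
\bibitem{Barenco}A. Barenco et al., Phys. Rev. A 52 (1995) 3457.
\bibitem{BE}A. B\"artschi and S. Eidenbenz, arXiv:2207.09998.
\bibitem{Hoeffding}W. Hoeffding, J. Am. Stat. Assoc. 58 (1963) 13.
\bibitem{Brion}E. Brion, K. M\o{}lmer, and M. Saffman, Phys. Rev. Lett. 99 (2007) 260501.
\bibitem{AL}D.S. Abrams and S. Lloyd, Phys. Rev. Lett. 79 (1997) 2586.
\bibitem{MS}B.M. Maggs and R.K. Sitaraman, Simple algorithms for routing on butterfly networks with bounded queues, in Proc. 24th ACM Symposium on Theory of Computing (1992).
\bibitem{Ranade}A.G. Ranade, J. Comput. Syst. Sci. 42 (1991) 307.
\bibitem{AKS}M. Ajtai, J. Koml\'os, and E. Szemer\'edi, Combinatorica 3 (1983) 1.
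\bibitem{Rudolph}O. Rudolph, J. Phys. A 33 (2000) 3951.
\bibitem{Hayashi}M. Hayashi, D. Markham, M. Murao, M. Owari, and S. Virmani, Phys. Rev. A 77 (2008) 012104.
\end{thebibliography}

\end{document}
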